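\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\OG}{\mathrm O}
\newcommand{\NN}{\mathcal N}
\newcommand{\SSS}{\mathcal S}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Arithmetic reflection groups in dimension at least 14]{Non-cocompact arithmetic reflection groups in hyperbolic spaces of dimension at least 14}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the maximal non-cocompact arithmetic reflection groups in hyperbolic $n$-space for $14\le n\le 19$. There are $22$ of them, in eight commensurability classes.
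\end{abstract}

\maketitle

\section{Introduction}
For $n\le 19$, the group of integral automorphisms of the form
\[
f_{n,d}=-d\,x_0^2+x_1^2+\dots+x_n^2
\]
with $d=1$ has a subgroup of finite index generated by reflections (Vinberg~\cite{V72}, Vinberg and Kaplinskaya~\cite{VK}). These subgroups are the basic examples of \emph{arithmetic reflection groups} in the hyperbolic space $\HH^n$. Up to conjugacy, there are only finitely many maximal arithmetic reflection groups (\cite{ABSW}, \cite{N07}), and their classification is a long-standing problem (see the survey~\cite{Bel}).

The non-cocompact groups have been classified at the two ends of the range of dimensions. The case $n=2$ is due to Nikulin~\cite{N00} and Allcock~\cite{All}, the cases $n=3,4$ to Scharlau and Walhorn~\cite{SW}, and the case $n=5$ to Turkalj~\cite{Tur}. Esselmann~\cite{Ess} proved that the only maximal one with $n\ge 20$ is Borcherds' group~\cite{B87} in $\HH^{21}$. For $6\le n\le 19$, to our knowledge, only special families have been treated; see \cite{V72}, \cite{V83}, \cite{N81}, \cite{B00}, \cite{Mc}, \cite{AE} and~\cite{Al}.

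We settle the dimensions $14\le n\le 19$. Theorem~\ref{thm:main} states that the maximal non-cocompact arithmetic reflection groups in these dimensions are exactly the reflection groups of the $22$ lattices in Table~\ref{tab:main}. Theorem~\ref{thm:comm} states that each is commensurable with the group of $f_{n,1}$ or, for $n=15,19$, with that of $f_{n,3}$. Most of the $22$ lattices occur in the papers just cited. What is new is that there are no others.

We use three tools. Reflectivity is proved by Borcherds' method (\cite{B87}, \cite{B98}). Non-reflectivity is detected at a cusp, as in \cite{SW}, \cite{Ess} and~\cite{Tur}: one looks for a definite lattice in a given genus whose roots do not have full rank. To find one, we fix a short vector $v$ of the dual lattice and use Siegel's formula to count the roots not orthogonal to $v$. This leaves a short list of genera, for which we give explicit lattices. The dimensions $6\le n\le 13$ and the cocompact groups are not treated here.

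Section~\ref{sec:prelim} collects the facts on lattices that we need. In Section~\ref{sec:borcherds} we show that the $22$ lattices are reflective. Section~\ref{sec:siegel} contains the counting argument. In Section~\ref{sec:class} we exclude the remaining genera and prove the main theorems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Lattices}
Lattices are integral and non-degenerate. The \emph{norm} of $x$ is $\ip{x,x}$, and we put $Q(x)=\ip{x,x}/2$. We write $L^*$ for the dual of $L$, and $L(c)$ for $L$ with its form multiplied by $c$. A lattice is \emph{hyperbolic} if its signature is $(n,1)$. The root lattices $A_k,D_k,E_k$ and $I_k=\Z^k$ are positive definite, $\ip{c}$ is generated by a vector of norm $c$, and $U$ is the even hyperbolic plane.

A \emph{root} of $L$ is a primitive vector $\alpha$ of positive norm whose reflection preserves $L$, that is, $\ip{\alpha,L}\subset Q(\alpha)\Z$. These reflections generate a group $W(L)$. A hyperbolic lattice is \emph{reflective} if $W(L)$ has finite covolume in $\HH^n$. A positive definite lattice $K$ is \emph{reflective} if its roots span $K\otimes\Q$, and \emph{totally reflective} if every lattice in its genus is reflective. By~\cite{V67}, every non-cocompact arithmetic reflection group is a subgroup of finite index in $W(L)$ for a reflective hyperbolic lattice $L$. After scaling, we may assume that $L$ is even.

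\subsection{Reduced lattices}
We use Watson's transformations~\cite{Wat}. For an even lattice $L$ of rank $r$ and a prime $p$, let
\[
L^{[p]}=\{x\in L\mid \ip{x,L}\subset p\Z,\ Q(x)\in p\Z\},
\]
equipped with the form $Q/p$. This is an even lattice, and $(L^{[p]})^{[p]}\supset pL$. We call $L$ \emph{reduced} if equality holds for all $p$. If it fails at $p$, then $p^{-1}(L^{[p]})^{[p]}$ is a proper even overlattice of $L$ invariant under $\OG(L)$. Hence it suffices to study reduced lattices.

For a reduced lattice $L$, we put
\[
V_p(L)=L/L^{[p]},\qquad V_p'(L)=L^{[p]}/pL,\qquad t_p(L)=\dim V'_p(L).
\]
With the forms $Q$ and $Q/p$ respectively, these are quadratic spaces over $\mathbb F_p$ whose radicals contain no non-zero isotropic vector. The operations $[p]$ commute, and define reduced lattices $L^{[d]}$ for square-free $d$. We call these the \emph{partial duals} of $L$. They have the same reflection group as $L$. The operation $[p]$ interchanges $V_p$ and $V'_p$, and multiplies the forms at the other primes by $1/p$. Thus some partial dual is \emph{normalized}, meaning that $t_p\le r/2$ for all $p$.

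If $\alpha$ is a root of a reduced lattice, then $Q(\alpha)$ is square-free. Indeed, if $p^2\mid Q(\alpha)$, then $\alpha$ gives a non-zero isotropic vector in the radical of $V'_p$. Consequently, the roots with $Q(\alpha)=d$ are exactly the vectors of norm $2$ in $L^{[d]}$. They exist only if $t_p>0$ for all $p\mid d$.

\subsection{Elementary lattices}
A lattice is \emph{elementary} if $L^*/L$ has square-free exponent. We write $a$ for the $2$-rank of $L^*/L$. For an even lattice, $\sigma_p\in\Z/8\Z$ denotes the signature of the $p$-part of the discriminant form. We put $\delta=0$ if the $2$-part takes only integral values, and $\delta=1$ otherwise. We use the following facts from Nikulin~\cite[\S\S1.9, 1.11, 1.16, 3.6]{N79}.
\begin{itemize}
\item If $L$ is even and hyperbolic of rank $r$, then $\sum\sigma_p\equiv r-2 \bmod 8$.
\item The genus of an even elementary lattice is determined by its signature, its determinant, $\delta$, and the $\sigma_p$. If $\delta=0$, then $\sigma_2\in\{0,4\}$.
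\item The genus of an odd lattice is determined by its signature and its discriminant bilinear form. For an elementary lattice, the $2$-part of this form is determined by $a$ and by whether it is alternating.
\end{itemize}
We denote by $L(r,a,\delta)$ the even elementary hyperbolic lattice of determinant $-2^a$ with the invariants $r$ and $\delta$.

\begin{lemma}\label{lem:two}
Let $L$ be reduced of rank $r$, and put $s=t_2$.
\begin{enumerate}
\item If $s$ is even, then $L$ is elementary. We have $(a,\delta)=(s,0)$ for even $r$, and $(a,\delta)=(s+1,1)$ for odd $r$. The space $V'_2$ is anisotropic exactly when $(a,\sigma_2)$ is $(0,0)$, $(1,\pm1)$, $(2,4)$ or $(3,\pm3)$.
\item If $s$ is odd, then $L$ has an odd elementary overlattice $L^o$ of index $2$ invariant under $\OG(L)$. Either $a(L^o)=s-1$ and the $2$-part of its discriminant form is alternating, or $a(L^o)=s$ and $r$ is even.
\item If $s$ is odd, $r$ is even and $a(L^o)=s-1$, then $L$ is elementary with $a=s+1$, $\delta=1$ and $\sigma_2\equiv2\bmod 4$.
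\end{enumerate}
Conversely, an even elementary lattice is reduced if $\delta=0$, or $r$ is odd, or $\sigma_2\equiv 2\bmod 4$.
\end{lemma}

\begin{proof}
Lifting maximal non-degenerate subspaces of $V_p$ and $V'_p$, we obtain
$L\otimes\Z_p=M_0\oplus M_1(p)\oplus R$ with $M_0$ and $M_1$ even unimodular. For odd $p$ we have $R=0$. For $p=2$, a basis of $R$ consists of a vector $e$ with $Q(e)$ odd, present when $r-s$ is odd, and a vector $\rho$ with $Q(\rho)\equiv2\bmod4$ and $\ip{\rho,R}\subset2\Z_2$, present when $s$ is odd. This gives~(1).

If $s$ is odd, then $\rho$ spans the radical of $V_2'$, and we define $L^o$ by adjoining $\rho/2$. When $e$ is present, $e$ and $\rho/2$ span a lattice whose determinant is odd if $\ip{e,\rho/2}$ is odd, and twice an odd number otherwise. This gives~(2). In the former case $R=\ip{2u}\oplus\ip{2u'}$ with units $u\equiv u'\bmod 4$, which gives~(3). Each lattice in the last assertion has one of these decompositions, and so is reduced.
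\end{proof}

In particular, a reduced lattice satisfies
\begin{equation}\label{eq:val}
\operatorname{ord}_p\det L=t_p\quad(p\text{ odd}),\qquad
\operatorname{ord}_2\det L\ge t_2,
\end{equation}
and the last inequality is strict if $r$ or $t_2$ is odd.

\subsection{Cusps}
From now on, hyperbolic lattices to be classified have rank $r$ with $15\le r\le 20$, and we put $m=r-2$. If such a lattice is reduced or elementary, then it has a Jordan component of rank at least $3$ at every prime. It is therefore unique in its genus~\cite[Chapter~15]{CS}.

The next lemma is Vinberg's criterion, in the form used in~\cite{SW} and~\cite{Ess}.

\begin{lemma}\label{lem:cusp}
Let $K$ be positive definite. If $U(N)\oplus K$ is reflective, then so is every orthogonal summand of $K$.
\end{lemma}

\begin{proof}
The stabilizer in $W(U(N)\oplus K)$ of an isotropic vector $f\in U(N)$ is an affine reflection group of full rank. Its linear part acts on $f^\perp/\Z f=K$, so $K$ is reflective. A reflection of $K$ either preserves every indecomposable summand or interchanges two summands of rank one. Hence every indecomposable summand is reflective.
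\end{proof}

\begin{lemma}\label{lem:split}
Let $L$ be reduced and hyperbolic, and let $N$ be square-free. Suppose that $V'_q(L)$ is isotropic for $q\mid N$ and that $V_q(L)$ is isotropic for $q\nmid N$. Then $L\cong U(N)\oplus K$ with $K$ reduced. If $L$ is reflective, then $K$ is totally reflective.
\end{lemma}

\begin{proof}
By Hensel's lemma, $U(N)$ splits off from each $L\otimes\Z_q$. Since $L\otimes\Q$ is isotropic, Witt's theorem shows that the complements are the localizations of a positive definite lattice $K$. For every $K'$ in the genus of $K$, we have $U(N)\oplus K'\cong L$. Now apply Lemma~\ref{lem:cusp}.
\end{proof}

The spaces attached to $K$ are those of $L$, with a hyperbolic plane removed from $V'_q$ for $q\mid N$ and from $V_q$ for $q\nmid N$.

\section{Borcherds' method}\label{sec:borcherds}

\begin{table}[h]
\[
\begin{array}{c|l}
n&\text{lattices}\\ \hline
14&L(15,a,1),\quad a=3,5,7,9,11,13,15\\
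15&L(16,a,1),\quad a=2,4,6,8;\qquad U\oplus E_8\oplus D_4\oplus A_2\\
16&L(17,1,1),\quad L(17,17,1)\\
17&L(18,a,0),\quad a=0,2,4,6\\
18&L(19,1,1),\quad L(19,19,1)\\
19&L(20,2,1);\qquad U\oplus E_8\oplus E_8\oplus A_2
\end{array}
\]
\caption{The $22$ lattices}\label{tab:main}
\end{table}

The lattices $L(r,a,\delta)$ in Table~\ref{tab:main} exist by~\cite[Theorem~3.6.2]{N79}. By Lemma~\ref{lem:two}, all lattices in the table are reduced, and none is a partial dual of another.

\begin{lemma}[Borcherds~\cite{B87}, \cite{B98}]\label{lem:borcherds}
Let $L$ be a primitive hyperbolic sublattice of $II_{25,1}$ whose orthogonal complement $R$ contains a vector of norm $2$. Suppose that the projection to $L^*$ of each root of $II_{25,1}$ either has non-positive norm or is a rational multiple of a root of $L$. Then $L$ is reflective.
\end{lemma}

\begin{proof}
By Conway~\cite{Con}, each chamber of $W(II_{25,1})$ has a canonical isotropic Weyl vector, which is orthogonal to no root. Its projection to $R^*$ is therefore non-zero, so its projection to $L^*$ has negative norm.

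The chambers induce a tessellation of the hyperbolic space of $L$. This tessellation is preserved by the group $\Gamma$ of isometries of $L$ that preserve the two light cones and act trivially on $L^*/L$. A cell lies in finitely many chambers, and its stabilizer in $\Gamma$ permutes the projections of their Weyl vectors. So the stabilizer is finite, and the cell has finite volume. By assumption, its walls are mirrors of $W(L)$.
\end{proof}

\begin{proposition}\label{prop:exist}
The lattices in Table~\ref{tab:main} are reflective.
\end{proposition}

\begin{proof}
Any even positive definite lattice $R$ of rank $26-r$ whose discriminant form is opposite to that of $L$ is the complement of an embedding of $L$ in $II_{25,1}$.

Let $L=L(r,a,\delta)$, and suppose that $R$ has a vector of norm $2$ while $R^*$ has none of norm $1/2$. A projection $x\in L^*$ of a root, if it has positive norm, then either lies in $L$ and has norm $2$, or has norm $1$ or $1/2$. In the latter cases $2x$ is a root of $L$. Thus Lemma~\ref{lem:borcherds} applies.

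For $L(20,2,1)$ and $L(19,1,1)$, take $R=D_6$ and $R=E_7$. Put $R_0=E_8$, $R_2=D_8$, $R_4=2D_4$ and $R_8=E_8(2)$. Let $R_6$ be $8A_1$ extended by half the sum of its simple roots. All of these have $\delta=0$. For $L(18,a,0)$ with $a\le 6$, take $R=R_a$. For $L(16,a,1)$, let $R$ be $R_a\oplus2A_1$ extended by $\lambda+(\alpha_1+\alpha_2)/2$, where $\lambda\in R_a^*$ has norm $1$ and $\alpha_1,\alpha_2$ generate $2A_1$. The only vectors of norm $1/2$ in $(R_a\oplus 2A_1)^*$ are $\pm\alpha_i/2$, and they are not in $R^*$.

For the two lattices with a summand $A_2$, take $R=E_6\oplus D_4$ and $R=E_6$. A non-zero vector of $R^*$ of norm less than $2$ has norm $1$ and order $2$ modulo $R$, or norm $4/3$ and order $3$. Accordingly $2x$ or $3x$ is a root of $L$.

Next, $L(15,a,1)\oplus A_1=L(16,a+1,1)$ has the partial dual $L(16,17-a,1)$, so it is reflective. Its roots have norm $2$ or $4$. Hence their projections to $L(15,a,1)$ are roots whenever they have positive norm. Thus a facet of a chamber lying on the mirror of $A_1$ is bounded by mirrors of $L(15,a,1)$, and this lattice is reflective (compare Bugaenko~\cite{Bug}).

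Finally, $L(17,1,1)=U\oplus E_8\oplus E_7$ is reflective by~\cite{N81}, $L(17,17,1)$ is similar to the lattice of $f_{16,1}$, and $L(19,19,1)$ to that of $f_{18,1}$ (see \cite{V72}, \cite{VK}).
\end{proof}

\section{Counting roots}\label{sec:siegel}
Let $K$ be a reduced positive definite lattice of rank $m$, where $13\le m\le18$. Let $v\in K^*$ have norm $\nu$ with $0<\nu<2$. We put
\[
\NN=\#\{\alpha\in K\mid Q(\alpha)=1,\ \ip{\alpha,v}=1\},\qquad
\SSS=\sum\cos^2(\alpha,v),
\]
where the sum is over the roots with $Q(\alpha)>1$ and $\ip{\alpha,v}>0$. Note that $|\ip{\alpha,v}|\le1$ when $Q(\alpha)=1$.

\subsection{Lower bounds}
\begin{lemma}\label{lem:lower}
Suppose that $K$ is reflective. Then:
\begin{enumerate}
\item $\NN/2\nu+\SSS\ge1$;
\item $\NN/4+2\SSS\ge1$ if $\nu=4/3$;
\item $\NN/4+4\SSS\ge1$ if $\nu=4/5$ or $\nu=6/7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be an irreducible component of the root system of $K$, and $v_\Phi$ the projection of $v$ to its span. Let $\Psi\subset\Phi$ be an orbit of the Weyl group. By Schur's lemma,
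\[
\sum_{\alpha\in\Psi,\ \ip{\alpha,v}>0}\cos^2(\alpha,v)
=\frac{|\Psi|}{2\operatorname{rank}\Phi}\cdot\frac{\ip{v_\Phi,v_\Phi}}{\nu}
\ge\frac{\ip{v_\Phi,v_\Phi}}{\nu}.
\]
Summing over $\Phi$ gives~(1). It also gives $\SSS\ge1-\mu/\nu$, where $\mu\le\nu$ is the sum of the norms of $v_\Phi$ over the components consisting of vectors of norm $2$.

For such a component, $v_\Phi$ is zero or a minuscule weight. If it is non-zero and contributes at most $3$ to $\NN$, then $\Phi=A_k$ with $k\le3$, the contribution is $k$, and $v_\Phi$ has norm $k/(k+1)$. So for $\NN=0,1,2,3$, the number $\mu$ lies in
\[
\{0\},\qquad\{1/2\},\qquad\{2/3,\,1\},\qquad\{3/4,\,7/6,\,3/2\},
\]
respectively. The inequalities (2) and (3) follow.
\end{proof}

\subsection{Siegel's formula}
Fix an odd prime $p$ and an integer $j$ with $2\le j<p$, and put $\nu=2j/p$. We make two assumptions.
\begin{description}
\item[Condition 1] The space $V'_p(K)$ represents $j$.
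\item[Condition 2] The space $V_q(K)$ is isotropic for every prime $q\ne p$.
\end{description}
By Condition~1, there is a vector of norm $\nu$ in $K^*\otimes\Z_p$; it is not in $K\otimes\Z_p$. By Condition~2, for $q\ne p$ the lattice $K\otimes\Z_q$ has a summand $U$, which contains a primitive vector of norm $\nu$. By the theorems of Hasse--Minkowski and Witt, after changing $K$ within its genus we find a primitive vector $v\in K^*$ with these local properties. The primitive vector $pv$ of $K$ satisfies $Q(pv)=pj$ and $\ip{pv,K}=p\Z$. Hence no root is parallel to $v$.

Let $v_d$ be the primitive vector of $(K^{[d]})^*$ in the direction of $v$. It equals $v$ if $p\nmid d$, and $pv$ if $p\mid d$. Its norm $\nu_d$ and the determinant $\Delta_d$ of $K^{[d]}\cap v^\perp$ are
\[
\nu_d=\begin{cases}\nu/d&(p\nmid d),\\ p^2\nu/d&(p\mid d),\end{cases}
\qquad\quad \Delta_d=\nu_d\det K^{[d]}.
\]
Writing $x_+=\max(x,0)$, we put
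\begin{gather*}
c_k=\frac{(2\pi)^{k/2}}{\Gamma(k/2)},\qquad
\eta_q=\frac{q-1}{q^{(m-1)/2}-q},\qquad
\theta(\Delta)=\prod_q\bigl(|\Delta|_q^{1/2}+\eta_q\bigr),\\
\varphi(x)=c_{m-1}\sum_{k\ge1}\frac{k^2}{2x}\Bigl(1-\frac{k^2}{2x}\Bigr)_+^{(m-3)/2}.
\end{gather*}

Let $G=\mathrm{SO}(v^\perp)$. We denote by $\overline\NN$ and $\overline\SSS$ the averages of $\NN$ and $\SSS$ over the pairs $(gK,v)$ with $g\in G(\Q)\backslash G(\mathbb A)$. If $K$ is totally reflective, these averages satisfy the inequalities of Lemma~\ref{lem:lower}.

\begin{proposition}\label{prop:siegel}
We have
\[
\overline\NN\le c_{m-1}\Bigl(1-\frac1{2\nu}\Bigr)_+^{(m-3)/2}\theta(\Delta_1),\qquad
\overline\SSS\le\sum_{d>1}\varphi(\nu_d)\,\theta(\Delta_d),
\]
where $d$ runs over the square-free products of primes $q$ with $t_q(K)>0$.
\end{proposition}

\begin{proof}
The vectors of $K^{[d]}$ having product $k$ with $v_d$ form a coset $X$ of $M=K^{[d]}\cap v^\perp$. A vector $\alpha\in X$ of norm $2$ has $\cos^2(\alpha,v)=k^2/2\nu_d$. Its projection to $v^\perp$ has $Q=\tau$, where $\tau=1-k^2/2\nu_d>0$. By Siegel's formula for cosets (\cite{vdB}, \cite{Weil}), the average number of these vectors is
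\[
c_{m-1}\,\tau^{(m-3)/2}\,\Delta_d^{-1/2}\prod_q\beta_q,\qquad
\beta_q=\sum_{\xi\in\Q_q/\Z_q}\int_{X_q}e^{2\pi i\xi(Q(x)-1)}\,dx.
\]
Here $Q$ is the form of $K^{[d]}$, and the $q$-adic closure $X_q$ has measure $1$.

Let $\xi$ have order $q^l$. Expanding the squared absolute value of the integral, we see that it is at most the measure of $M_q\cap q^lM_q^*$ in $M_q$. This measure is at most $|\Delta_d|_q^{-1}q^{-l(m-1)}$. There are $(q-1)q^{l-1}$ such $\xi$, so $\beta_q\le1+|\Delta_d|_q^{-1/2}\eta_q$. Therefore $\Delta_d^{-1/2}\prod\beta_q\le\theta(\Delta_d)$.
\end{proof}

We record some numerical facts. We have $c_{12}=512.74\ldots$, $c_{13}=535.73\ldots$, and $c_{k+1}/c_k<1.045$ for $k\ge12$. So $c_{m-1}\tau^{(m-3)/2}$ decreases with $m$ when $\tau\le7/8$. Moreover,
\[
\eta_2\le\tfrac1{62},\quad\eta_3\le\tfrac1{363},\quad\eta_5<0.00026,\quad
\prod_{q\ge5}(1+\eta_q)<1.0004,\quad\prod_q(1+\eta_q)<1.02 .
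\]
The terms of $\varphi(x)$ are unimodal in $k$. Bounding their sum by the integral plus the maximum gives
\begin{equation}\label{eq:phi}
\varphi(x)\le\frac{c_m}{2m}\sqrt x+35\le21\sqrt x+35 .
\end{equation}

\subsection{The primes $p\ge5$}
\begin{proposition}\label{prop:five}
Let $L$ be a normalized reduced reflective hyperbolic lattice. Then no prime $p\ge7$ divides $\det L$. If $5$ divides $\det L$, then $t_5=1$, $\sigma_5=0$, and the spaces $V'_2$ and $V'_3$ are anisotropic.
\end{proposition}

\begin{proof}
First let $L$ be any reduced reflective lattice such that all $V_q(L)$ are isotropic. Let $p\ge5$, and suppose that $t=t_p$ satisfies $1\le t\le r/2$. We claim that $V'_p$ does not represent $j$ in any of the following cases:
\[
\text{(a) } p\ge7,\ 2\le j\le 0.3\,p;\qquad\text{(b) } (p,j,t)=(7,3,1);\qquad\text{(c) } (p,j)=(5,2).
\]
Suppose that it does. Apply Lemma~\ref{lem:split}, with $N$ the product of the primes $q$ such that $t_q>r/2$. The resulting $K$ is totally reflective and satisfies Conditions~1 and~2. We have $m-t\ge6$.

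Since $\nu<1$, only multiples $d$ of $p$ contribute to $\overline\SSS$, and for these $\nu_d\le2j$. The sum of the $\theta(\Delta_d)$ over these $d$ is an Euler product. For $q\ne p$, its factor is at most $1+\eta_q$ if $t_q(K)=0$. Otherwise $1\le t_q(K)\le m-2$, and by~\eqref{eq:val} the factor is at most
\[
q^{-t_q(K)/2}+q^{-(m-t_q(K)-1)/2}+2\eta_q<1 .
\]
Hence, by~\eqref{eq:phi},
\[
\overline\SSS\le1.02\,\bigl(21\sqrt{2j}+35\bigr)\bigl(p^{-(m-t)/2}+\eta_p\bigr).
\]
Also, $\Delta_1$ is divisible by $2jp^{t-1}$. We obtain the following bounds, each of which contradicts the indicated part of Lemma~\ref{lem:lower}.
\[
\begin{array}{l|ccc}
\text{case}&\overline\NN\le&\overline\SSS\le&\text{part}\\ \hline
\text{(a)}&0.07&0.28&(1)\\
\text{(b)}&2.71&0.01&(3)\\
\text{(c)},\ t\le2&1.97&0.04&(3)\\
\text{(c)},\ t\ge3&0.40&0.65&(1)
\end{array}
\]
(In case (a), $\overline\NN=0$ unless $2\nu>1$.) This proves the claim.

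Now let $L$ be normalized. For $p\ge11$, both square classes modulo $p$ contain an integer $j$ as in~(a). For $p=11,13$ take $2$ and $3$. For $p\ge17$ take $4$ and the least non-residue, which is less than $\sqrt p+1$. For $p=7$, a non-zero space $V'_7$ either represents $2$, or has dimension $1$ and represents $3$. Thus $t_p=0$ for $p\ge7$.

If $t_5>0$, then $V'_5$ does not represent $2$, which means that $t_5=1$ and $\sigma_5=0$. Since $2$ and $3$ are non-residues modulo $5$, the space $V'_5(L^{[q]})$ represents $2$ for $q=2,3$. The claim applied to $L^{[q]}$ shows that $V_q(L^{[q]})=V'_q(L)$ is anisotropic.
\end{proof}

\subsection{The prime $3$}
The space $V'_3$ represents $2$ if $t_3\ge2$. If $t_3=1$, it does so exactly when $\sigma_3=6$, and the operation $[2]$ interchanges the cases $\sigma_3=2$ and $\sigma_3=6$.

\begin{proposition}\label{prop:three}
Let $L$ be a reduced reflective hyperbolic lattice with $1\le t_3\le r/2$ and $t_p=0$ for $p\ge5$. Then $L$ or $L^{[2]}$ satisfies one of the following:
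\begin{itemize}
\item[(A)] $V'_2$ is anisotropic and $t_3\le4$;
\item[(B)] $V'_2$ is isotropic, $t_2\le5$, $t_3=1$ and $\sigma_3=6$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose not. We choose a decomposition $U(N)\oplus K$ of $L$ or $L^{[2]}$ by Lemma~\ref{lem:split}, as follows.
\begin{itemize}
\item If one of $V_2,V'_2$ is anisotropic, arrange that $V'_2$ is. Then $t_3\ge5$. Take $N=1$ if $t_3\le6$, and $N=3$ otherwise.
\item If both are isotropic and $t_3=1$, arrange that $\sigma_3=6$. Then $t_2\ge6$. Take $N=1$ if $t_2\le r-5$, and $N=2$ otherwise.
\item If both are isotropic and $t_3\ge2$, arrange that $t_2\ge r/2$. Take $N=2$.
\end{itemize}
In each case $K$ is totally reflective and satisfies Conditions~1 and~2 for $(p,j)=(3,2)$. Put $s=t_2(K)$ and $t=t_3(K)$. In the first case $s\le2$ and $t\ge5$, and $m-t\ge8$ unless $(m,t)=(13,6)$. In the other cases $6\le s\le m-2$ and $m-t\ge6$.

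Let $e$ and $e'$ be the $2$-adic valuations of $\det K$ and $\det K^{[2]}$, and put
\begin{align*}
x&=2^{-(e+2)/2}+\eta_2,& x'&=2^{-(e'+1)/2}+\eta_2,\\
y&=3^{-(t-1)/2}+\eta_3,& y'&=3^{-(m-t)/2}+\eta_3 ,
\end{align*}
except that $x'=0$ if $s=0$. Since $(\nu_1,\nu_2,\nu_3,\nu_6)=(4/3,2/3,4,2)$, Proposition~\ref{prop:siegel} gives
\begin{align*}
\overline\NN&\le49\,xy,&\overline\SSS&\le0.38\,x'y+41\,xy'+30.5\,x'y'&&(m=13),\\
\overline\NN&\le40.5\,xy,&\overline\SSS&\le0.2\,x'y+38.1\,xy'+27.6\,x'y'&&(m\ge14).
\end{align*}
Table~\ref{tab:three} lists upper bounds for $x,x',y,y'$, obtained from~\eqref{eq:val} and the sentence following it. For $s\le2$ we have replaced $(x,x')$ by $(x+x',0)$, which can only increase the final bound. The last column bounds the average of the left side of part (1) or (2) of Lemma~\ref{lem:lower}. It is always less than $1$, a contradiction.
\end{proof}

\begin{table}[h]
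\[
\begin{array}{ccc|llll|cc}
m&s&t&x&x'&y&y'&\text{part}&\text{bound}\\ \hline
13&6&1&.0604&.0604&1.003&.0042&(2)&.83\\
13&\ge7&1&.0474&.2662&1.003&.0042&(2)&.88\\
13&\ge6&2&.0604&.2662&.581&.0052&(1)&.76\\
13&\ge6&\ge3&.0604&.2662&.337&.0398&(1)&.84\\
13&\le2&5&.37&0&.114&.0152&(2)&.98\\
13&\le2&6&.37&0&.067&.0242&(1)&.83\\ \hline
\ge14&\ge6&1&.0738&.365&1.002&.0024&(2)&.96\\
\ge14&\ge6&2&.0738&.365&.579&.0030&(1)&.74\\
\ge14&\ge6&\ge3&.0738&.365&.335&.0387&(1)&.90\\
\ge14&\le2&5&.512&0&.113&.0088&(2)&.93\\
\ge14&\le2&\ge6&.512&0&.066&.0140&(1)&.79
\end{array}
\]
\caption{Bounds for $\nu=4/3$}\label{tab:three}
\end{table}

\section{The classification}\label{sec:class}
\subsection{Some non-reflective definite lattices}
We use the glue vectors of~\cite[Chapter~4]{CS}. The class $[i]$ of $A_k$ has minimal norm $i(k+1-i)/(k+1)$. The classes $[1]$ and $[2]$ of $D_k$ have minimal norms $k/4$ and $1$, and the class $[1]$ of $E_6$ has minimal norm $4/3$. Each row of Table~\ref{tab:lattices} defines the lattice generated by $R\oplus\Z w$ and a glue vector $g$. The last entry of $g$ is the coefficient of $w$.

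\begin{table}[h]
\[
\begin{array}{c|l|c|l|cccc}
&R&\ip{w,w}&g&\text{rank}&\det&\sigma_2&\sigma_3\\ \hline
X_1&D_{13}&12&[1],1/4&14&3&0&6\\
X_2&D_{11}+A_1&12&[1],[1],1/4&13&6&7&6\\
X_3&D_9+D_4&12&[1],[1],1/4&14&12&0&6\\
X_4&D_7+D_4+A_1&12&[1],[1],[1],1/4&13&24&7&6\\
X_5&D_7+A_5&12&[1],[3],1/4&13&18&1&4\\
X_6&D_3+A_8&36&[2],[3],1/6&12&36&4&0\\
X_7&D_3+A_9&60&[2],[4],1/10&13&24&3&2\\
X_8&D_5+A_9&60&[2],[4],1/10&15&24&5&2\\
X_9&D_7+A_9&60&[1],[3],1/20&17&6&7&2\\ \hline
Y_1&D_9&60&[1],1/4&10&15&0&2\\
Y_2&D_5+E_6&60&[2],[1],1/6&12&20&4&0\\
Y_3&D_7+A_1+2A_2&60&[1],[1],[1],[1],1/12&13&30&7&6\\
Y_4&D_9+2A_2&60&[1],[1],[1],1/12&14&15&0&6\\
Y_5&D_9+A_5&60&[1],[2],1/12&15&10&7&0\\
Y_6&D_9+E_6&60&[1],[1],1/12&16&5&0&0\\ \hline
Z&A_{15}&16&[6],1/8&16&4&0&0\\ \hline
F_1&D_9&12&[1],1/4&10&3&&\\
F_2&D_5+D_4&12&[1],[1],1/4&10&12&&\\
F_3&2E_6&3&[1],[1],1/3&13&3&&\\
F_4&E_6&15&[1],1/3&7&5&&\\
F_5&D_3+A_{11}&3&[2],[2],1/3&15&4&&
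\end{array}
\]
\caption{Non-reflective lattices}\label{tab:lattices}
\end{table}

The lattices $F_i$ are odd and the others are even. Their discriminant forms are computed on $g^\perp/\ip g$, with the following results.
\begin{itemize}
\item All the lattices are elementary. When $4\mid\det$ and the lattice is not $Z$, the $2$-part of the discriminant group of $R\oplus\Z w$ is $(\Z/4\Z)^2\oplus(\Z/2\Z)^i$. Here $\ip g$ contains $(2,2,0)$, so the $2$-part of $g^\perp/\ip g$ has exponent $2$. For $Z$, the group is generated by the elements $w/2$ and $[1]+3w/16$ of order $2$. The $3$-part for $X_6$ is generated by the elements $w/3$ and $([0],[1],2/9)$ of order $3$.
\item The lattices $X_3,X_6,Y_2$ have $\delta=0$, and $Z$ has $\delta=1$. The $2$-parts for $F_2$ and $F_5$ are alternating.
\item All $Y_i$ have $\sigma_5=0$, and $F_4$ has the same bilinear $5$-part as they do. The bilinear $3$-part of $F_1$ and $F_2$ is that of $E_6$ and of $\ip3$. The bilinear $3$-part of $F_3$ is that of $A_2$.
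\end{itemize}

\begin{lemma}\label{lem:table}
The lattices in Table~\ref{tab:lattices} are not reflective.
\end{lemma}

\begin{proof}
Every non-zero class in $\ip g$ has minimal norm at least $3$. So the vectors of norm $2$ are those of $R$, and they span $w^\perp$. An irreducible root system containing a vector of norm $2$ is spanned by such vectors. Any other component is orthogonal to $R$. Hence a root outside $w^\perp$ is parallel to $w$. But the reflection in $w$ changes $g$ by a multiple of $w$ that is not in the lattice.
\end{proof}

\begin{lemma}\label{lem:K}
For $a=3,5,7,9,11$, there is a non-reflective even elementary lattice $K_a$ of rank $15$ and determinant $2^a$.
\end{lemma}

\begin{proof}
Write $a=2l+3$. In the even unimodular lattice $D_{16}^+$, the vectors $(1/2,\dots,1/2)$ and $e_1+e_2+e_{2i+1}+e_{2i+2}$, $1\le i\le l$, span a totally isotropic subspace modulo $2$ of dimension $l+1$. Let $\Lambda$ consist of the vectors having even products with all of them. It is elementary, of determinant $2^{2l+2}$, with $\delta=0$. Its vectors of norm $2$ have the form $e_i-e_k$. Since $l\le4$, the vector $\alpha=e_{15}-e_{16}$ lies in a component $A_k$, $k\ge5$, of the system they form. This is also a component of the full root system, because $A_k$ with $k\ge5$ is not a component of the short roots of a system of type $B$, $C$ or $F$.

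Let $K_a=\Lambda\cap\alpha^\perp$. As $\ip{\alpha,\Lambda}=\Z$, it is elementary of determinant $2^a$. If $\beta$ is a root of $K_a$ of norm $4$, then $\beta/2+i\alpha/2\in\Lambda^*$ for some integer $i$. Since $\delta(\Lambda)=0$, the integer $i$ is even, and $\beta$ is a root of $\Lambda$. Thus all roots of $K_a$ are roots of $\Lambda$. Those in the component $A_k$ form $A_{k-2}$, so the roots of $K_a$ have rank at most $14$.
\end{proof}

\begin{lemma}\label{lem:J}
For $a=1,3$, there is a non-reflective odd elementary lattice $J_a$ of rank $15-a$ and determinant $2^a$.
\end{lemma}

\begin{proof}
Let $J_a$ be the orthogonal complement of $a$ mutually orthogonal roots in the unimodular lattice $A_{15}^+$. It contains a glue vector of norm $3$, and its vectors of norm $2$ form a component $A_{15-2a}$ of its root system. The remaining roots have norm $4$ and rank at most $3$. If $J_a$ were reflective, the determinant of the sublattice generated by its roots would be divisible exactly once by the prime $8-a$. But this determinant would be $2^a$ times a square.
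\end{proof}

In the next three subsections we write a reduced lattice $L$, or its overlattice $L^o$, as $U(N)\oplus K$, where $K$ has a non-reflective summand. Then $L$ is not reflective, by Lemma~\ref{lem:cusp} and the inclusion $W(L)\subset W(L^o)$. Each isomorphism follows by comparing the invariants of Section~\ref{sec:prelim}. The letter $I$ denotes a lattice $I_k$, $k\ge0$, that makes up the rank. The letter $\varepsilon$ denotes $0$ or $1$, and $C$ denotes one of $0$, $\ip3$, $A_2$, $\ip3\oplus\ip3$.

\subsection{Determinant divisible by $5$}\label{sub:five}
Let $L$ be as in the last assertion of Proposition~\ref{prop:five}. If $t_2=1$, then
\[
L^o\cong U\oplus F_4\oplus C\oplus\varepsilon A_1\oplus I .
\]
Otherwise $t_2$ is even. Since $V'_3$ is anisotropic, $\sigma_3$ determines the $3$-part of the discriminant form. By Lemma~\ref{lem:two}(1), $\sigma_2=m-\sigma_3$ determines the $2$-part, and $\sigma_2\ne\pm2$. We get $L\cong U\oplus K$, with $K$ as follows.
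\[
\begin{array}{c|cccc}
m&\sigma_3=0&\sigma_3=2&\sigma_3=4&\sigma_3=6\\ \hline
13&Y_2+A_1&Y_1+3A_1&Y_1+A_2+A_1&Y_3\\
14&&Y_1+D_4&&Y_4\\
15&Y_5&Y_1+D_4+A_1&Y_1+A_2+3A_1&Y_4+A_1\\
16&Y_6&&Y_1+A_2+D_4&\\
17&Y_6+A_1&Y_1+E_7&Y_1+A_2+D_4+A_1&Y_3+D_4\\
18&&Y_1+E_8&&Y_4+D_4
\end{array}
\]
Hence $L$ is not reflective.

\subsection{Determinant divisible by $3$}\label{sub:three}
Consider case (A) of Proposition~\ref{prop:three}, and suppose first that $t_2=1$. If $(t_3,\sigma_3)=(1,2)$, then $L^o\cong U\oplus F_3\oplus\varepsilon A_1\oplus I$, where $\varepsilon=0$ if $r=15$. In all other cases,
\[
L^o\cong U(N)\oplus F_1\oplus C\oplus\varepsilon A_1\oplus I,\qquad N\in\{1,3\}.
\]

Suppose next that $t_2$ is even. We have $\sigma_3\equiv2t_3\bmod4$, and $L$ is determined by $m$, $t_3$ and $\sigma_3$. It is $U\oplus K$ for $t_3\le2$, and $U(3)\oplus K$ for $t_3=3,4$, with $K$ as follows.
\[
\begin{array}{c|cccc}
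m&\sigma_3=0&\sigma_3=2&\sigma_3=4&\sigma_3=6\\ \hline
13&X_6+A_1&X_7&X_5&X_2\\
14&&*&&X_1\\
15&X_2+A_2&X_8&X_7+A_2&X_1+A_1\\
16&X_1+A_2&&X_1+A_2(2)&\\
17&X_1+A_2+A_1&X_9&X_5+D_4&X_2+D_4\\
18&&*&&X_1+D_4
\end{array}
\]
For $t_3=3$, the two starred lattices are $U\oplus X_6\oplus A_2$ and $U\oplus X_1\oplus2A_2$. For $t_3=1$, they are the two lattices of Table~\ref{tab:main} with a summand $A_2$.

Now consider case (B). If $t_2=3$ or $5$, then $L^o\cong U(2)\oplus F\oplus\varepsilon A_1\oplus I$, with $F=F_1$ or $F=F_2$ respectively. If $t_2$ is even, then $\sigma_2=m-6$, and $L\cong U(2)\oplus K$ with $K$ as follows.
\[
\begin{array}{c|ccccc}
m&13&14&15&17&18\\ \hline
t_2=2&X_2&X_1&X_1+A_1&&\\
t_2=4&X_4&X_3&X_3+A_1&X_2+D_4&X_1+D_4
\end{array}
\]
By Lemma~\ref{lem:two}(1), the value $m=16$ does not occur, and $V'_2$ is anisotropic in the two blank positions.

Thus the only reflective lattices in cases (A) and (B) are those in Table~\ref{tab:main}.

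\subsection{Determinant a power of $2$}\label{sub:two}
Suppose that $r$ is odd. Passing to $L^{[2]}$ if necessary, we may assume that $t_2$ is even. Then $L=L(r,a,1)$ with $a$ odd. For $r=15$, the value $a=1$ is impossible because $\sigma_2=5$, and all other values are in Table~\ref{tab:main}. For $r=17,19$ we have, with $N\in\{1,2\}$ and suitable $b$,
\begin{align*}
L(17,a,1)&\cong U(N)\oplus K_b&&(3\le a\le13),\\
L(19,a,1)&\cong U(N)\oplus K_b\oplus2A_1&&(5\le a\le15),\\
L(19,3,1)&\cong U\oplus Z\oplus A_1 .
\end{align*}
For $a=r-2$, the lattice $L^{[2]}$ has $t_2=3$, and $(L^{[2]})^o\cong U\oplus F_5\oplus I$. There remain $a=1$ and $a=r$, which are in Table~\ref{tab:main}.

Suppose that $r$ is even. We may assume that $s=t_2\le r/2$. Lemma~\ref{lem:two} gives three cases.
\begin{enumerate}
\item If $s$ is even, then $\delta=0$, so $r=18$ and $L=L(18,s,0)$. This is in Table~\ref{tab:main} for $s\le6$. For $s=8$, it is the sum of $U$ and the Barnes--Wall lattice. The latter has no roots, since its minimal norm is $4$ and that of its dual is $2$.
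\item If $s$ is odd and $a(L^o)=s$, then $L^o\cong U\oplus J_s\oplus I$ for $s\le3$, and $L^o\cong U(2)\oplus J_3\oplus(s-5)A_1\oplus I$ for $s\ge5$.
\item If $s$ is odd and $a(L^o)=s-1$, then $r\in\{16,20\}$ and $L=L(r,s+1,1)$. This is in Table~\ref{tab:main} unless $r=20$ and $3\le s\le9$. In that case $L=L(19,s,1)\oplus A_1$, and the decompositions above apply.
\end{enumerate}

\subsection{Main Theorems}
\begin{theorem}\label{thm:main}
Let $14\le n\le19$.
\begin{enumerate}
\item A reduced lattice of signature $(n,1)$ is reflective if and only if it is a partial dual of a lattice in Table~\ref{tab:main}.
\item Up to conjugacy, the maximal non-cocompact arithmetic reflection groups in $\HH^n$ are the groups $W(L)$ with $L$ in Table~\ref{tab:main}. They are pairwise non-conjugate. Their numbers for $n=14,\dots,19$ are $7,5,2,4,2,2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions~\ref{prop:exist}, \ref{prop:five} and~\ref{prop:three} and Sections~\ref{sub:five}--\ref{sub:two}. It implies that every non-cocompact arithmetic reflection group is conjugate to a subgroup of one of the groups $W(L)$.

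For (2), let $L$ be a normalized partial dual of a lattice in the table. Let $L'$ be a reduced lattice with $W(L)\subset W(L')$, both lattices being embedded isometrically in $\R^{n,1}$. It suffices to show that $L'$ is a partial dual of $L$.

Write $L=U\oplus K$, and let $e,f$ be the standard isotropic basis of $U$. Since $K$ represents $2$ everywhere locally, we may choose $K$ to contain a vector $\alpha$ of norm $2$. The line $\R\alpha$ contains a root of $L'$. Replacing $L'$ by a partial dual, we may assume that this root is $\alpha$. Then $L\otimes\Q=L'\otimes\Q$, since both are spanned by $W(L)\alpha$. As $Q$ is square-free on the roots of either lattice, every root of $L$ is a root of $L'$. The roots
\[
\alpha,\quad\alpha+e,\quad\alpha+f,\quad x+e+(1-Q(x))f\quad(x\in K)
\]
generate $L$. Hence $L\subset L'$.

Suppose that $y\in L'\setminus L$ and $py\in L$ for a prime $p$. Then $py$ gives a non-zero isotropic vector $z\in V'_p(L)$. For our lattices this forces $p=2$. Choose $u\in V'_2$ having product $1$ with $z$. One of $u$ and $u+z$ has value $1$. Lift it to $x\in K^{[2]}$, so that $Q(x)=2-4k$ for an integer $k$. Then $\beta=x+2e+2kf$ is a root of $L$ with $Q(\beta)=2$, and $\ip{\beta,y}$ is odd. So $\beta$ is not a root of $L'$, a contradiction. Therefore $L=L'$.
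\end{proof}

\begin{theorem}\label{thm:comm}
For $14\le n\le19$, every non-cocompact arithmetic reflection group in $\HH^n$ is commensurable, up to conjugacy, with the group of integral automorphisms of $f_{n,1}$, of $f_{15,3}$ or of $f_{19,3}$. These eight classes are distinct, and each contains a reflection group.
\end{theorem}

\begin{proof}
After scaling by $2$ when $r$ is odd, a lattice $L(r,a,\delta)$ in Table~\ref{tab:main} has determinant $-1$ modulo squares and is unimodular at all odd primes. So it is isometric to $f_{n,1}$ over $\R$ and over $\Q_p$ for odd $p$. By Hilbert reciprocity and the Hasse--Minkowski theorem, it is isometric to $f_{n,1}$ over $\Q$. In the same way, the other two lattices are rationally isometric to $f_{15,3}$ and $f_{19,3}$. For odd $n$, the forms $f_{n,1}$ and $f_{n,3}$ have even rank and different discriminants. They are therefore not similar, and their groups are not commensurable.
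\end{proof}

\begin{remark}
Together with Esselmann's theorem~\cite{Ess}, Theorem~\ref{thm:main} completes the list of maximal non-cocompact arithmetic reflection groups in all dimensions $n\ge14$.
\end{remark}

\end{document}
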